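\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\sD{{\mathcal D}}
\newcommand\sO{{\mathcal O}}
\newcommand\sX{{\mathcal X}}
\newcommand\sY{{\mathcal Y}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fn{{\mathfrak n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OG}{OG}

\begin{document}
\title{Fano Deformations of Flag Varieties: Jumping Fibers and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
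We study smooth Fano limits of rational homogeneous manifolds $G/P$ with $b_2\geq 2$. We prove rigidity when no two marked nodes of the Dynkin diagram are adjacent, subject to explicit conditions at the branch node and at the double edge. This covers all flag varieties of non-maximal isotropic subspaces of $\bC^{2n+1}$ with at least two steps and no two consecutive dimensions, as well as flag varieties of types $E_6$, $E_7$, $E_8$ and $F_4$.
\end{abstract}
\maketitle

\section{Introduction}

A Fano deformation of a rational homogeneous manifold $S=G/P$ is a smooth family
\[
\pi\colon\sX\to\Delta
\]
of Fano manifolds over the disc such that $X_t=\pi^{-1}(t)\simeq S$ for $t\neq0$. One calls $S$ \emph{rigid under Fano deformation} if this forces $X_0\simeq S$. The problem is to determine the rigid ones.

If $b_2(S)=1$, the work of Hwang and Mok, completed in \cite{HM05}, gives rigidity with one exception. This is the Grassmannian $\OG(2,7)$ of isotropic planes in $\bC^7$, whose degeneration was found by Pasquier and Perrin \cite{PP10}. At the other extreme, Weber and Wi\'sniewski \cite{WW18} proved that complete flag varieties are rigid; see \cite{Wa26} for a recent topological strengthening. Li \cite{Li18} settled the case where $G$ is simply laced and $b_2(S)=\operatorname{rank}G-1$, in which there are two exceptions. He also gave a criterion reducing the rigidity of $S$ to that of certain homogeneous submanifolds.

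We consider the intermediate range, where the fibers of the elementary contractions of $S$ may be arbitrarily large. For the odd orthogonal groups we obtain

\begin{theorem}\label{thmB}
Let $s\geq2$ and $1\leq k_1<\dots<k_s\leq n-1$ with $k_{i+1}-k_i\geq2$ for all $i$. Then the variety of flags of isotropic subspaces of dimensions $k_1,\dots,k_s$ in the quadratic space $\bC^{2n+1}$ is rigid under Fano deformation.
\end{theorem}

This is a special case of a statement for all simple groups. We describe $P=P_I$ by the set $I$ of marked nodes in the Dynkin diagram $D$, so that $b_2(G/P_I)=|I|$. Nodes are numbered as in Bourbaki.

\begin{theorem}\label{main}
Let $G$ be simple and $|I|\geq2$. Assume the following.
\begin{enumerate}
\item No two nodes of $I$ are adjacent.
\item Every connected component $N$ of $D\setminus I$ has at most two neighbours in $I$. If it has two, then either
\begin{itemize}
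\item $N$ is of type $A_r$ and they are attached to its nodes $1$ and $r$, or
\item $N$ is of type $D_r$, $r\geq4$, and they are attached to its nodes $1$ and $r$.
\end{itemize}
\item If $G$ is of type $B_n$, then $n\notin I$. If $G$ is of type $F_4$, then $I=\{1,3\}$.
\end{enumerate}
Then $G/P_I$ is rigid under Fano deformation.
\end{theorem}

In type $E_n$ the theorem applies, for instance, to any set of at least two pairwise non-adjacent nodes which contains the branch node, or lies on one arm, or is contained in $\{1,6,\dots,n\}$. None of the three conditions can simply be omitted, as we recall in Section~\ref{sec:ex}. We do not claim that they are necessary, and we do not obtain a complete classification.

The contractions of $S$ extend to $X_0$, but their fiber dimension may jump. We show that a limit of homogeneous fibrations is a fiber bundle wherever it does not jump. We then use the cohomology ring of $S$ to bound the jumping locus. This second step extends the Leray--Hirsch argument of Peternell and Schrack \cite[Sub-Lemma~5.4]{PS12} from the base $\bP_n$ to other homogeneous bases; see also \cite[Lemma~2.2]{WW18}. The bound provides enough lines avoiding the jumping locus to recover the geometric structure of $S$ at a general point of $X_0$. The last step, through symbol algebras and Cartan connections, follows the strategy of \cite{HM02} and \cite{Li18}.

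\section{Limits of homogeneous fibrations}

Throughout, $G$ is simple of adjoint type and $\pi\colon\sX\to\Delta$ is a Fano deformation of $S=G/P_I$ with $|I|\geq 2$. We shrink $\Delta$ when necessary. After a finite base change, $\sX\setminus X_0$ is an $S$-bundle with structure group $G=\Aut^0(S)$. We identify the cohomology rings of $\sX$, $X_0$ and $S$. Coefficients are rational unless stated otherwise.

For $\alpha\in I$ let $L_\alpha$ be the line bundle on $\sX$ given by the fundamental weight $\omega_\alpha$. The nef cone is constant in a smooth family of Fano manifolds \cite{Wi09}, so $L_\alpha$ is nef on $X_0$. By the relative base point free theorem \cite{Na87}, every $J\subset I$ defines a contraction
\[
\Phi_J\colon\sX\to\sY_J
\]
over $\Delta$, supported by $\sum_{\gamma\in I\setminus J}L_\gamma$. For $t\neq0$ it is the projection $G/P_I\to G/P_{I\setminus J}$, whose fiber we call $F_J$.

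By Kodaira vanishing, this construction commutes with restriction to $X_0$. Thus the central fiber $Y_{J,0}$ of $\sY_J$ is a normal variety, and $\Phi_J$ is smooth over a general point $y\in Y_{J,0}$. Pulling back $\Phi_J$ by a section of $\sY_J\to\Delta$ through $y$ gives a Fano deformation of $F_J$.

For a single node $\beta\in I$, let $D_\beta$ be the component of $D\setminus(I\setminus\{\beta\})$ containing $\beta$, and let $M_\beta$ be the corresponding adjoint group. Then $F_\beta=M_\beta/P_\beta$. The \emph{jumping locus} is the closed set
\[
E_\beta=\{x\in X_0\mid \dim_x\Phi_\beta^{-1}(\Phi_\beta(x))>\dim F_\beta\}.
\]

\begin{proposition}\label{bundle}
Assume that the general fiber of $\Phi_\beta|X_0$ is isomorphic to $F_\beta$. If $x\in X_0\setminus E_\beta$, then $\Phi_\beta$ is an $F_\beta$-bundle over a neighbourhood of $\Phi_\beta(x)$.
\end{proposition}

\begin{proof}
We omit the index $\beta$. Put $f=\dim F$, $y=\Phi(x)$ and $e=\Phi^{-1}(y)$.

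Choose a smooth germ $(B,x)\subset\sX$ of codimension $f$, transversal to $X_0$, with $B\cap e=\{x\}$. As $\sY$ is normal, the map of germs $p\colon B\to\sY$ is finite and surjective. Over $t\neq0$ the constant sheaf $\bQ$ is a direct summand of $p_*\bQ$. Let $\psi$ be the nearby cycle functor at $t=0$. It commutes with proper direct images, and $B\to\Delta$ is smooth. Hence
\[
\psi(\bQ_{\sY})_y=\bQ.
\]
The restriction $H^*(\sX)\to H^*(F)$ is surjective. So over $t\neq0$ the complex $R\Phi_*\bQ$ is constant with stalk $H^*(F)$. Since $\pi$ is smooth, we obtain
\[
H^*(e)=H^*\bigl(\psi(R\Phi_*\bQ)_y\bigr)\simeq H^*(F).
\]
Therefore the projective variety $e$ has dimension $f$ and exactly one component of that dimension. No component has smaller dimension, so $e$ is irreducible.

The class of a nearby general fiber is then $\mu[e]$ for an integer $\mu\geq1$. It is a Schubert class, hence primitive in $H_{2f}(\sX,\bZ)$, so $\mu=1$. Now take $B$ transversal to $e$ at a general point of $e$. Then $B\to\sY$ is finite of degree $\mu=1$, and so is an isomorphism of germs. Consequently $\sY$ is smooth at $y$, and $\Phi$ is flat over a neighbourhood $W$ of $y$. By relative Kodaira vanishing, all $\Phi_*L^k$ with $k\geq0$ are locally free on $W$.

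By our assumption and the local rigidity of $F$, the map $\Phi$ is an $F$-bundle outside a subset $W'\subset W$ of codimension at least $2$. Trivialize $\Phi_*L$, with fiber $V$. The embedded fibers define a holomorphic map
\[
W\setminus W'\to \mathrm{PGL}(V)/\Aut(F).
\]
The target is affine because $\Aut(F)$ is reductive. So the map extends to $W$ and defines an $F$-bundle over $W$. The relative section algebras of this bundle and of $\Phi$ are locally free in each degree and agree outside $W'$. Hence they agree on $W$, which proves the proposition.
\end{proof}

\section{The jumping locus}

\subsection{A bound for the codimension}
The jumping locus need not be empty, see Example~\ref{ex}. The Dynkin diagram nevertheless bounds its intersection with the general fiber of another contraction.

\begin{proposition}\label{codim}
Let $I=\{\alpha,\beta\}$, and let $\ell$ be the distance between $\alpha$ and $\beta$ in $D$. Put $Y=G/P_\alpha$, $m=\dim Y$ and $H=c_1(L_\alpha)$. Let $F$ be a general fiber of $\Phi_\alpha|X_0$, and let $E$ be a component of $E_\beta$ which meets $F$ and has codimension $c$ in $X_0$.
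\begin{enumerate}
\item There is a class $\gamma\in H^{2c}(Y)$ with $\gamma\cdot H^{m-c}=0$ and $\gamma|F=[E]|F$.
\item If $F\simeq F_\alpha$, then $c\geq\ell+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The fibers of $\Phi_\beta|E$ have dimension greater than $\dim F_\beta$. Hence $\dim\Phi_\beta(E)<m-c$, and
\begin{equation}\label{kill}
[E]\cdot H^{m-c}=0.
\end{equation}
By Leray--Hirsch, $H^*(S)$ is a free $H^*(Y)$-module. Choose a homogeneous basis $(\theta_i)$ and write $[E]=\sum\gamma_i\theta_i$. Then \eqref{kill} says that $\gamma_iH^{m-c}=0$ for all $i$.

The projection $S\to Y$ embeds $F_\alpha$ as a Schubert variety, so $H^*(Y)\to H^*(F_\alpha)$ is surjective. Choose $\theta_i'\in H^*(Y)$ with the same degree and the same restriction to $F_\alpha$ as $\theta_i$. Then $\gamma=\sum\gamma_i\theta_i'$ has the required properties.

(2) Suppose $c\leq\ell$. A Schubert variety of dimension $c$ in $Y$ corresponds to a minimal coset representative of length $c$. Its support is a connected subdiagram which contains $\alpha$ and has at most $c$ nodes. It therefore misses $\beta$. So every Schubert variety of dimension $c$ in $Y$ lies in $F_\alpha$.

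Since $F$ is general, $E\cap F$ has pure codimension $c$ in $F$. Thus $\gamma|F$ is a nonzero effective class on the homogeneous manifold $F$. By Kleiman's transversality theorem, $\gamma$ is non-negative on all Schubert varieties of dimension $c$ and positive on one of them. This means that $\gamma$ is a nonzero effective class on $Y$. Hence $\gamma\cdot H^{m-c}>0$, contradicting (1).
\end{proof}

\subsection{Lines avoiding the jumping locus}
An \emph{$\alpha$-line} is a rational curve on which $L_\alpha$ has degree $1$ and the other $L_\gamma$ have degree $0$.

We use the following facts on principal bundles over $\bP_1$ with semisimple structure group, see \cite{Ra83}. Such a bundle is determined by a dominant coweight, its \emph{type}. Under specialization the type increases by a non-negative integral combination of simple coroots. In a family of constant type over a manifold, the Harder--Narasimhan reduction varies holomorphically.

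\begin{lemma}\label{type}
Let $\alpha,\beta\in I$ be non-adjacent neighbours of a component $N$ of $D\setminus I$, and let $\alpha'\in N$ be the node adjacent to $\alpha$. Assume that
\begin{itemize}
\item $\alpha$ is a long root of $D_\alpha$, joined to $\alpha'$ by a simple edge;
\item $\alpha'$ is an end of $D_\beta$;
\item $\Aut^0(F_\beta)=M_\beta$, and the general fiber of $\Phi_\beta|X_0$ is $F_\beta$.
\end{itemize}
Let $C_t\subset X_t$ be a family of $\alpha$-lines with $C_0\cap E_\beta=\emptyset$. Then the $M_\beta$-bundle on $\bP_1$ obtained by pulling back $\Phi_\beta$ to $C_t$ has type $\omega_{\alpha'}^\vee$ for all small $t$, including $t=0$.
\end{lemma}

\begin{proof}
These bundles are defined by Proposition~\ref{bundle}. All $\alpha$-lines in $S$ are conjugate to an orbit of the root subgroup $\mathrm{SL}_2$ of $\alpha$. So for $t\neq0$ the type is the restriction of $-\alpha^\vee$ to the roots of $M_\beta$, which is $\tau=\omega_{\alpha'}^\vee$. Write the type at $t=0$ as
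\[
\tau_0=\tau+\sum_{\delta\in D_\beta}n_\delta\delta^\vee,\qquad n_\delta\geq0.
\]

In the $F_\beta$-bundle of type $\sigma$, the torus fixed points give sections of $L_\beta$-degrees $d-\langle w\omega_\beta,\sigma\rangle$. Here $w$ runs through the Weyl group of $M_\beta$, and $d$ is constant in the family. The minimum is $d-\langle\omega_\beta,\sigma\rangle$. For $t\neq0$ it equals $0$ and is attained by $C_t$. For $t=0$ it therefore equals $-n_\beta$. As $L_\beta$ is nef on $X_0$, we get $n_\beta=0$.

Let $\Sigma=\{\delta\mid n_\delta>0\}$. If $\delta\notin\Sigma$ is adjacent to $\Sigma$, then
\[
0\leq\langle\delta,\tau_0\rangle<\langle\delta,\tau\rangle,
\]
so $\delta=\alpha'$. The diagram $D_\beta\setminus\{\alpha'\}$ is connected and contains $\beta\notin\Sigma$. Hence it is disjoint from $\Sigma$. Applying the same observation to the neighbour of $\alpha'$ in $D_\beta$ shows that $\alpha'\notin\Sigma$. Thus $\tau_0=\tau$.
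\end{proof}

We record how the lemma will be used. Let $Z$ be the homogeneous manifold given by the diagram $N$ with the node $\alpha'$ marked. A point $x\in\sX\setminus E_\beta$ determines a parabolic subgroup of type $\beta$ in the automorphism group of its $\Phi_\beta$-fiber. The parabolic subgroups of type $\alpha'$ which share a Borel subgroup with it form a copy $\sZ_\beta(x)$ of $Z$.

Let $C\ni x$ be a line as in the lemma. It is a section of minimal degree of the pulled back bundle, so the Harder--Narasimhan reduction at $x$ is a point
\begin{equation}\label{hn}
h(x,C)\in\sZ_\beta(x).
\end{equation}
By Lemma~\ref{type}, this point depends holomorphically on $(x,C)$, also across $t=0$, as long as $C$ avoids $E_\beta$.

For $t\neq0$, the variety of $\alpha$-lines through $x$ is a product of homogeneous manifolds, one of which is $Z$. By equivariance, $h(x,\cdot)$ is then the projection onto this factor.

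\section{Deformations I: the general fibers}

From now until the end of Section~\ref{sec:symbol} we assume the hypotheses of Theorem~\ref{main}. They exclude the marked diagrams $(B_r,r)$, $(C_r,1)$ and $(G_2,1)$ as $(D_\alpha,\alpha)$. Hence $\Aut^0(F_\alpha)=M_\alpha$ for all $\alpha\in I$ by \cite{De77}.

\begin{proposition}\label{fibers}
For every $\alpha\in I$, the general fiber $F$ of $\Phi_\alpha|X_0$ is isomorphic to $F_\alpha$.
\end{proposition}

\begin{proof}
By the theorem of Hwang and Mok we only have to consider $F_\alpha=\OG(2,7)$. Then $G$ is of type $B_n$, $\alpha=n-1$, and $\beta=n-3$ belongs to $I$. Passing to a general fiber of $\Phi_{\{\alpha,\beta\}}$, we may assume that $I=\{\alpha,\beta\}$ and $n\geq4$. The manifold $F_\beta$ is an ordinary Grassmannian, hence rigid.

Suppose that $F\not\simeq\OG(2,7)$. By \cite{HL}, $F$ is then the Pasquier--Perrin manifold. The lines through a general point $x\in F$ form a surface $K_0\simeq\bF_2$, which the tangent map embeds as a quartic scroll.

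Choose a section $x_t$ of $\pi$ through $x$. The lines through $x$ are free and do not break. So $K_0$ is the central fiber of the smooth family of the spaces
\[
K_t\simeq\bP_1\times Q_1\qquad(t\neq 0)
\]
of $\alpha$-lines through $x_t$, where $Q_1$ is a conic. The fibers of the ruling of $K_0$ deform to the curves $\bP_1\times\{q\}$. These parametrize the lines through $x_t$ in a plane.

\begin{claim}\label{three}
$E_\beta\cap F$ has codimension at least $3$ in $F$.
\end{claim}

Let $E$ be a component of $E_\beta$ which meets $F$ and has codimension $c\leq2$. Take $\gamma$ as in Proposition~\ref{codim}(1). Here
\[
Y=\OG(n-1,2n+1),\qquad m=\tfrac12(n-1)(n+4).
\]
Since $b_2(Y)=1$, the case $c=1$ is impossible. So let $c=2$.

Consider the conic bundle over $Y$ of isotropic flags $U_{n-1}\subset U_n$, and put $z=c_1((U_n/U_{n-1})^*)$. The class $z^2$ comes from $Y$, and $H^2,z^2$ is a basis of $H^4(Y)$. By Weyl's dimension formula, $(H+uz)^{m+1}$ is a constant multiple of $u(1-u^2)^{n-1}$. Comparing the coefficients of $u$ and $u^3$ gives
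\[
z^2H^{m-2}=-\varepsilon_nH^m\quad\text{on }Y,\qquad \varepsilon_n=\frac{6(n-1)}{m(m-1)}.
\]
We have $\varepsilon_3=2/7$, and $0<\varepsilon_n<2/7$ for $n\geq4$.

Since $\gamma H^{m-2}=0$, we can write $\gamma=b(\varepsilon_nH^2+z^2)$. The degree of $E\cap F$ is positive. By the formula for $n=3$, this says $b(\varepsilon_n-2/7)>0$, so $b<0$.

Now let $\Pi\subset F$ be the surface swept out by the lines in a general fiber of the ruling of $K_0$. It is a limit of planes, and $H^2=z^2=1$ on a plane. Thus
\[
[E]\cdot\Pi=b(\varepsilon_n+1)<0,
\]
so $E\cap\Pi$ contains a curve. This curve avoids $x$, and therefore meets every line of the pencil defining $\Pi$. But a general line through $x$ avoids $E\cap F$, since it is free and $c=2$. This proves the claim.

By Claim~\ref{three} and freeness, only finitely many lines of $K_0$ meet $E_\beta$. Apply \eqref{hn} with $N=\{n-2\}$. It shows that the projections $K_t\to\bP_1$ extend holomorphically to the total space of the family $(K_t)$, outside a finite subset of $K_0$. So the class of their fibers specializes to a class on $K_0$ which moves without fixed component, and which is therefore nef.

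On the other hand, this class is the sum of the negative section and a fiber of $\bF_2$. It has degree $-1$ on the negative section, a contradiction.
\end{proof}

Let $\fg=\bigoplus\fg_i$ be the grading defined by $I$, let $G_0$ be the Levi subgroup of $P_I$, and put $\fg_-=\bigoplus_{i<0}\fg_i$. There is a decomposition into irreducible $G_0$-modules
\[
\fg_{-1}=\bigoplus_{\alpha\in I}V_\alpha.
\]
The summand $V_\alpha$ defines the minimal $M_\alpha$-invariant distribution on $F_\alpha$.

By Proposition~\ref{fibers}, these distributions give subbundles $\sD_\alpha\subset T_{\sX/\Delta}$ on a neighbourhood $U\subset\sX$ of a general point of $X_0$. Their sum $\sD=\bigoplus\sD_\alpha$ is direct. Indeed, $\Phi_{I\setminus\{\alpha\}}$ contracts the fibers of all $\Phi_\beta$ with $\beta\neq\alpha$, and it is finite, hence generically immersive, on those of $\Phi_\alpha$.

For $x\in X_t$ with $t\neq0$, the trivializations of the $S$-bundle which send the base point to $x$ induce isomorphisms $\fg_{-1}\to\sD_x$. We call these \emph{frames}. They form a principal $G_0$-bundle over $U\setminus X_0$.

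\begin{proposition}\label{frames}
Near a general point of $X_0$, the bundle of frames extends to a reduction of the structure group of $\sD$ to $G_0$.
\end{proposition}

\begin{proof}
Let $G_\alpha$ be the image of $G_0$ in $\mathrm{GL}(V_\alpha)$. The $F_\alpha$-bundle $\Phi_\alpha$ reduces the structure group of $\sD_\alpha$ to $G_\alpha$ on all of $U$. Modulo scalars, $G_\alpha$ is the product of the adjoint groups $G_N$ of the components $N$ of $D\setminus I$ adjacent to $\alpha$.

The center of $G_0$ acts on the $V_\alpha$ by independent scalars. So $G_0\subset\prod G_\alpha$ is defined by requiring that the two projections to $G_N$ agree whenever $N$ has two marked neighbours. It therefore suffices to treat one such $N$, with neighbours $\alpha$ and $\beta$. We must extend the identification, given for $t\neq0$, of the two $G_N$-bundles coming from $\sD_\alpha$ and $\sD_\beta$.

If $N$ is of type $A_r$, one of $D_\alpha$, $D_\beta$ is simply laced, and we let this be $D_\alpha$. If $N$ is of type $D_r$, we let $\alpha$ be attached to its node $1$. In both cases Lemma~\ref{type} applies. With $Z$ as after that lemma and $\ell$ the distance between $\alpha$ and $\beta$, we have
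\[
(Z,\ell)=(\bP_r,\,r+1)\qquad\text{or}\qquad (Z,\ell)=(Q_{2r-2},\,r),
\]
where $Q_{2r-2}$ is a smooth quadric. Moreover $G_N=\Aut^0(Z)$. Let $\sZ_\alpha$ and $\sZ_\beta$ be the two associated $Z$-bundles on $U$. We have to extend the isomorphism
\[
g\colon\sZ_\alpha\to\sZ_\beta
\]
from $U\setminus X_0$ to an isomorphism at the general point of $X_0$.

Let $x\in X_0$ be general and let $F\simeq F_\alpha$ be its $\Phi_\alpha$-fiber. Apply Proposition~\ref{codim}(2) to a general fiber of $\Phi_{\{\alpha,\beta\}}$. It shows that $E_\beta\cap F$ has codimension at least $\ell+1$ in $F$. Hence the lines in $F$ through $x$ which meet $E_\beta$ have codimension at least $\ell$ in the variety $K_x$ of all lines in $F$ through $x$.

For $t\neq0$, the map $h$ of \eqref{hn} is the projection onto $\sZ_\alpha$ followed by $g$. This projection is a submersion, also at $t=0$. Therefore $g$ extends holomorphically near every point of $\sZ_\alpha(x)$ which is the image of a line avoiding $E_\beta$. The remaining points form a subset of codimension at least $\ell$ in $\sZ_\alpha(x)$.

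Trivialize both bundles. The projective transformation $g$ is determined by the images of finitely many general points, so it is meromorphic along $X_0$. As $x$ is general, $g$ is represented near $x$ by a holomorphic matrix $A$ with $A(x)\neq0$.

Restrict to a section of $\pi$ through $x$. The linear forms given by $A$ have base locus $Z\cap\bP(\ker A(x))$, which lies in the central fiber and has codimension at least $2$ in $Z\times\Delta$. Thus $g$ is indeterminate at every point of this locus, and
\begin{equation}\label{base}
\operatorname{codim}_Z\bigl(Z\cap\bP(\ker A(x))\bigr)\geq\ell.
\end{equation}
Here $\bP(\ker A(x))$ is the space of lines in the kernel, and the empty set has infinite codimension.

If $Z=\bP_r$, then \eqref{base} says that $A(x)$ is invertible. If $Z=Q_{2r-2}$, then $A(x)$ is a limit of similitudes of $\bC^{2r}$. Were it not invertible, we would have $A(x)A(x)^*=0$, where $A(x)^*$ is the adjoint for the quadratic form. Its kernel would be the orthogonal complement of an isotropic subspace, and so would contain a maximal isotropic subspace. This gives a $\bP_{r-1}\subset Z$ of codimension $r-1<\ell$, contradicting \eqref{base}. Hence $g$ extends to an isomorphism.
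\end{proof}

\section{Deformations II: the symbol algebra}\label{sec:symbol}

Let $\sD^1=\sD$ and $\sD^{i+1}=\sD^i+[\sD,\sD^i]$, formed on $X_0$. At a general point $x$ these are subbundles. The \emph{symbol algebra} $\mathfrak s_x=\bigoplus\sD^i_x/\sD^{i-1}_x$ is a graded Lie algebra generated by $\sD_x$.

\begin{lemma}\label{generate}
We have $\dim\mathfrak s_x=\dim X_0$.
\end{lemma}

\begin{proof}
Otherwise $\sD$ generates a foliation of codimension $q>0$ on $X_0$. Since $\sD_\alpha$ generates the tangent bundle of $F_\alpha$, the general fibers of all $\Phi_\alpha$ are tangent to it. The determinant of the conormal sheaf is a line bundle $A\subset\Omega^q_{X_0}$.

A general free rational curve in a general fiber of $\Phi_\alpha$ avoids the singular set of the foliation, which has codimension at least $2$. It lies in a leaf, so $A$ has degree $0$ on it by Bott's partial connection. As $\alpha$ varies, these curves span $H_2(X_0)$. Hence $A$ is trivial and $H^0(X_0,\Omega^q_{X_0})\neq0$, which is impossible on a Fano manifold.
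\end{proof}

\begin{lemma}\label{symbol}
Every extended frame $\fg_{-1}\to\sD_x$ induces an isomorphism of graded Lie algebras $\fg_-\simeq\mathfrak s_x$.
\end{lemma}

\begin{proof}
Let $\fn$ be the quotient of the free Lie algebra on $\fg_{-1}$ by the following relations:
\begin{enumerate}
\item[(a)] for each $\alpha\in I$, all relations among elements of $V_\alpha$ which hold in $\fg_-$;
\item[(b)] for $\alpha\neq\beta$, the kernel of the bracket $V_\alpha\otimes V_\beta\to\fg_{-2}$.
\end{enumerate}

We first check that $\fn=\fg_-$. Let $\mathfrak u\subset\fg_0$ be the sum of the negative root spaces. The semidirect product $\fn\rtimes\mathfrak u$ is generated by the Chevalley generators $f_\delta$, $\delta\in D$, and these satisfy the Serre relations. Indeed, the relations involving at most one marked node follow from (a) and the action of $\mathfrak u$. Since marked nodes are non-adjacent, the remaining ones are $[f_\alpha,f_\beta]=0$, and they follow from (b). So $\fn\rtimes\mathfrak u$ is a quotient of $\fg_-\rtimes\mathfrak u$, and the surjection $\fn\to\fg_-$ is an isomorphism.

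The relations (a) hold in $\mathfrak s_x$, because they can be computed inside the fiber $F_\alpha$. The relations (b) hold by continuity. Namely, the bracket $\bigwedge^2\sD\to T_{\sX/\Delta}/\sD$ is holomorphic on $U$, and so are the frames by Proposition~\ref{frames}. We obtain a surjection $\fg_-\to\mathfrak s_x$, which is bijective by Lemma~\ref{generate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{symbol}, the derived flag of $\sD$ has the same ranks on $X_0$ as on $X_t$. So it consists of subbundles near a general point $x\in X_0$. Together with the frames, it defines on each $U\cap X_t$ a regular infinitesimal flag structure of type $(G,P_I)$, holomorphic in $t$.

We now use Tanaka's theorem \cite{Ta79}, in the form of \cite[Theorem~3.1.14]{CS09}. If $H^1(\fg_-,\fg)$ has no component of positive homogeneity, such structures are equivalent to regular normal Cartan geometries. By \cite{Ya93} this condition fails only for $(A_n,1)$ and $(C_n,1)$, up to diagram automorphisms, so it holds here. The Cartan connection is constructed by differentiation and linear algebra, and therefore depends holomorphically on $t$. It is flat for $t\neq0$, hence also for $t=0$.

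After shrinking $U$, the developing maps give an open embedding
\[
\Psi\colon U\to S\times\Delta
\]
over $\Delta$. For $t\neq0$ it preserves the flat Cartan geometry, so it is the restriction of a unique isomorphism $X_t\to S$. Thus $\Psi$ extends to a local biholomorphism on $U\cup(\sX\setminus X_0)$.

Let $k\geq0$ and $\sigma\in H^0(S,-kK_S)$. Then $\Psi^*\sigma$ is a section of $-kK_{\sX/\Delta}$ on $U\cup(\sX\setminus X_0)$. The divisor $X_0$ is irreducible and meets $U$, so this section extends to $\sX$ by Hartogs' theorem. Restricting to $X_0$, we obtain a ring homomorphism
\[
\bigoplus_{k\geq0} H^0(S,-kK_S)\to\bigoplus_{k\geq0} H^0(X_0,-kK_{X_0}).
\]
It is injective, because $\Psi$ is an open embedding on $U\cap X_0$. By Kodaira vanishing, both sides have the same dimension in each degree. Hence it is bijective, and $X_0\simeq S$.
\end{proof}

Theorem~\ref{thmB} is the case $G=\mathrm{SO}_{2n+1}$ and $I=\{k_1,\dots,k_s\}$.

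\section{Degenerations and open questions}\label{sec:ex}

The following examples come from the familiar degeneration of an extension to the direct sum of its terms; compare \cite[Section~6]{PS12} and \cite{Li18}.

\begin{example}\label{ex}
Let $V$ be a globally generated bundle on a manifold $B$, with a nowhere vanishing section and with $-K_B-\det V$ ample. Then $V$ degenerates to
\[
V_0=\sO_B\oplus V/\sO_B,
\]
and the bundle of hyperplanes $\bP(V_0)$ is Fano. The tautological line bundle contracts the section $\bP(\sO_B)\simeq B$ to a point. Consider the following three cases.
\begin{enumerate}
\item $B=\bP_3$ and $V=\Omega^1_{\bP_3}(2)$. Then $\bP(V)=A_3/P_{\{1,2\}}$.
\item $B=Q_6$ and $V$ is a dual spinor bundle. Then $\bP(V)=D_4/P_{\{1,3\}}$.
\item $B=Q_5$ and $V$ is the dual spinor bundle. Then $\bP(V)=B_3/P_{\{1,3\}}$.
\end{enumerate}
In each case the top Chern class of $V$ vanishes, so a general section has no zeros. The general fiber of the second contraction has dimension $1$, $3$ and $2$, respectively, which is less than $\dim B$. Hence $\bP(V_0)$ is not homogeneous. The $i$-th example violates only the $i$-th condition of Theorem~\ref{main}.
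\end{example}

Our method leaves the following questions open.

(1) Is every flag variety of an exceptional group rigid under Fano deformation? Among markings with non-adjacent nodes, we have not treated those of type $E$ which violate condition~(2), nor $F_4/P_{\{1,4\}}$ and $F_4/P_{\{2,4\}}$.

(2) Is every flag variety of $\mathrm{SO}_{2n+1}$ rigid for $n\geq4$? For adjacent marked nodes, Proposition~\ref{codim} only gives codimension $2$, and the type of the bundle in Lemma~\ref{type} may jump.

\end{document}
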